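# Multiple Randomization Designs in Equilibrium: Estimation and Inference for the Launch Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiple randomization designs assign treatment to buyer–seller pairs. Their design-based theory assumes that spillovers stop after one step, and it does not deliver the effect of launching the treatment to the whole market. We study "equilibrium interference," in which each agent reacts in its own unknown way to the flows it receives, so that spillovers travel any number of steps. The model covers logit marketplaces, Choo–Siow matching and network games. Under stability and overlap conditions, one non-adaptive experiment suffices to estimate the launch effect. We give a design and an estimator with error of order $d^{-s/(2s+1)}$, where $d$ is the size of the smaller side and $s$ is the smoothness of the responses. No design and estimator attain a better rate, and simple multiple randomization is inconsistent whatever the estimator. We also give asymptotically exact confidence intervals, and prove consistency for sparse networks and noisy records.

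## 1 Introduction

A platform experiments in order to decide whether to launch a change. The relevant quantity is the launch effect, or global treatment effect: the difference between treating the whole market and treating none of it. It is hard to learn because participants react to one another. A treated buyer books a listing, the listing is less often available, other buyers turn elsewhere, and the adjustment continues until the market settles. An experiment reveals one equilibrium, and it is neither of the two being compared.

Multiple randomization designs (MRDs) assign treatment to buyer–seller pairs (Bajari et al., 2023; Johari et al., 2022). Masoero et al. (2021) developed the design-based theory of simple MRDs (SMRDs), which select buyers and sellers independently and treat a pair when both members are selected. They assume *local interference*: a pair's outcome depends only on its own treatment and on the treated fractions of its row and column. They note that an SMRD does not directly estimate the launch effect, and they ask how far beyond local interference design-based inference can go.

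This paper addresses both questions. We replace treated fractions by $I+J$ exposures, one per agent, determined jointly in equilibrium by unknown pair-specific functions. Under a stability condition and an overlap condition, we show that

1. a single MRD estimates the launch effect at the minimax rate over all designs and estimators;
2. the estimator is asymptotically normal, with asymptotically exact confidence intervals; and
3. consistency becomes impossible if one uses an SMRD, drops overlap, or does not record pair-level flows.

The design contains a small random submarket whose internal pairs are all treated. Its members' pairs with outsiders are randomized so as to spread out their exposures. Some members then happen to have almost exactly the exposure they would have after launch. We do not know in advance which ones, but they can be found by solving a fixed-point equation in the data. No demand curve or elasticity is estimated.

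Subsequent work on SMRDs has developed randomization tests and covariate adjustment under local interference (Liu, Shaikh and Toulis, 2025; Sudijono et al., 2026; Tian et al., 2026). Kuriksha and Hung (2026) estimate a global effect from edge-level treatments, assuming that each node responds linearly and only to its own edges. In the logit model of Johari et al. (2022), one-sided experiments are unbiased at the extremes of market balance. Chawla and Syrgkanis (2026) reduce the bias at intermediate balance but do not remove it. Budget-split designs remove interference by physically dividing the market (Liu, Mao and Kang, 2021), which we do not require.

Another literature studies equilibrium directly. Wager and Xu (2021) and Munro, Kuang and Wager (2021) estimate marginal effects by perturbing a fixed number of prices. Bright, Delarue and Lobel (2022) use the shadow prices of a known matching program, and Shirani and Bayati (2024) use repeated observations over time. Menzel (2025) estimates exposure effects under general equilibrium interference. He shows that some global counterfactuals are not identified from one experiment, and recovers policy effects under further structure such as linearity.

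The closest work is Munro (2025), who reweights experimental bids and re-solves a known market mechanism to estimate a global effect. We share the idea of re-solving the equilibrium from reweighted data. Here, however, the mechanism is unknown, behavior responds to the equilibrium, and the equilibrium has as many coordinates as there are agents. We also borrow randomized saturation (Hudgens and Halloran, 2008), kernel weights for continuous treatments (Kallus and Zhou, 2018), and the computation of counterfactuals from bilateral flows (Dekle, Eaton and Kortum, 2008; Adão, Costinot and Donaldson, 2017).

## 2 Experiments in Marketplaces: Equilibrium Interference

There are $I$ buyers, indexed by $i$, and $J$ sellers, indexed by $j$. Let $V$ be the set of all $n=I+J$ agents and put $d=\min(I,J)$. For an agent $v$, let $n_v$ be the size of its own side, and let $\operatorname{avg}_k$ denote the average over the opposite side.

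An assignment $\mathbf w$ gives each pair an arm $w_{kv}=w_{vk}$ from a finite set containing control $\mathsf C$ and treatment $\mathsf T$. We write $\mathbf W$ for the random assignment. The market is fixed, and all randomness comes from the design.

**Assumption 2.1 (Equilibrium interference).** There are fixed functions $f_{kv}$ and $y_{ij}$ such that, under $\mathbf w$, the agents' scalar *exposures* solve
$$x_v=\Phi^{\mathbf w}_v(x):=\operatorname{avg}_k f_{kv}(w_{kv},x_k),\qquad v\in V,\tag{2.1}$$
and pair $(i,j)$ has outcome $y_{ij}(w_{ij},x_i,x_j)$. With $X$ the solution under $\mathbf W$, the experimenter observes
$$Y_{ij}=y_{ij}(W_{ij},X_i,X_j),\qquad F_{kv}=c_v\,f_{kv}(W_{kv},X_k).$$
The factors $c_v\ne0$ are unknown and may depend on the assignment.

Thus $f_{kv}$ is what $k$ sends to $v$, such as demand, effort or availability, and $v$ reacts to the average of what it receives. The choice $f_{kv}(w,x)=\mathbf 1\{w=\mathsf T\}$ gives local interference. In general, every outcome depends on the entire assignment matrix.

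**Assumption 2.2 (Regularity).** There are constants $B\ge1$ and $\rho\in(0,1)$, an integer $s$, and a compact interval $\mathcal X\subset[-B,B]$ such that the following hold.

- (a) *Smoothness.* On $\mathcal X$, the functions $f_{kv}$ and $y_{ij}$ and their partial derivatives of order at most $s$ in each exposure are continuous and bounded by $B$.
- (b) *Stability.* Every $\Phi^{\mathbf w}$ maps $\mathcal X^V$ into itself and is a $\rho$-contraction for a common metric $\operatorname{dist}$. This metric is either $\max_v|x_v-x_v'|$ or, when $\mathcal X\subset[1/B,B]$, $\max_v|\log x_v-\log x'_v|$.

Write $\Phi^w$ for the map when all pairs receive arm $w$. For $t\in\{\mathsf C,\mathsf T\}$, let $x^t$ be the fixed point of $\Phi^t$. The launch effect is
$$\tau=\mu^{\mathsf T}-\mu^{\mathsf C},\qquad \mu^t=\operatorname{avg}_{ij}y_{ij}(t,x_i^t,x_j^t).$$

**Example 2.3 (Gravity markets).** Suppose that
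$$y_{ij}=a_{ij}(w_{ij})\,g_i(x_i)\,g_j(x_j),\qquad x_v=\operatorname{avg}_k a_{kv}(w_{kv})\,g_k(x_k),$$
with unknown affinities $a_{ij}=a_{ji}\ge0$ and unknown response curves $g_v>0$. Then $Y_{kv}=g_v(X_v)f_{kv}(W_{kv},X_k)$, so *the pair outcomes are themselves the flow records*. The map (2.1) contracts the logarithmic metric whenever $|d\log g_v/d\log x|\le\rho$. There are three familiar cases.

- *Logit marketplace.* Take $g_i(x)=\lambda_i/(o_i+x)$ and $g_j(x)=r_j/(r_j+x)$, with arrival rates $\lambda_i$, outside options $o_i$ and replenishment rates $r_j$. These are the steady-state equations of Johari et al. (2022), with one row per customer type and one column per listing type.
- *Matching.* In Choo and Siow (2006), $g_v(x)$ is the positive root of $g^2+gx=N_v$, where $N_v$ is the mass of type $v$.
- *Network games.* If $v$ chooses effort $q$ to maximize $qx_v$ minus a convex cost, then $g_v$ is its inverse marginal cost.

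In the first two cases the elasticities lie in $(-1,0)$. Assumption 2.2 then holds at every market balance, provided that the affinities are bounded, and that the other parameters and $\operatorname{avg}_k\min_w a_{kv}(w)$ stay away from zero and infinity.

The last assumption says that the platform can move a single agent's exposure far enough. Fix a background treatment rate $p\in[0,1]$ and two *lever* arms $\mathsf L,\mathsf H$, which may simply be $\mathsf C,\mathsf T$. The map $\Phi^{\rm bg}=p\Phi^{\mathsf T}+(1-p)\Phi^{\mathsf C}$ is again a $\rho$-contraction in either metric. Let $x^{\rm bg}$ be its fixed point, and let $\mathcal I_v$ be the interval with endpoints $\Phi_v^{\mathsf L}(x^{\rm bg})$ and $\Phi_v^{\mathsf H}(x^{\rm bg})$. These are the exposures that $v$ can reach when only its own pairs are changed.

**Assumption 2.4 (Overlap).** There is $\kappa>0$ such that, for every $v$, both $x_v^{\mathsf C}$ and $x_v^{\mathsf T}$ lie in $\mathcal I_v$, at distance at least $\kappa$ from its endpoints.

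**Proposition 2.5.** Under Assumptions 2.1 and 2.2, overlap holds in each of the following cases.

- (a) *Congestion, with no extra arms.* Let $(\mathsf L,\mathsf H,p)=(\mathsf C,\mathsf T,1/2)$. Suppose that each $f_{kv}$ is nonincreasing in $x$, and that for some $c>0$ and all $v,w$,
$$\operatorname{avg}_k\inf_x|\partial_xf_{kv}(w,x)|\ge c,\qquad x_v^{\mathsf C}+c\le x_v^{\rm bg}\le x_v^{\mathsf T}-c.$$
The second condition holds in a gravity market with elasticities in $[-\rho,0]$ if treatment multiplies all affinities by some $\vartheta>1$.
- (b) *Any gravity market with elasticities in $[-\rho,\rho]$, given a boost and a throttle.* Let $p=0$. Suppose that treatment changes each affinity by a factor in $[1/\vartheta,\vartheta]$, and that the levers multiply the control affinities by $\vartheta_1^{\pm1}$, where $\vartheta_1>\vartheta^{1/(1-\rho)}$.

Case (b) allows complements as well as substitutes, and treatments that help some agents and hurt others. The boost need only be of the same order as the treatment.

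## 3 Emulation Designs

**Definition 3.1 (Emulation design).** Fix $\varepsilon\in(0,1/3)$. Each agent independently receives a role $R_v\in\{\mathsf T,\mathsf C,0\}$, with probabilities $\varepsilon,\varepsilon,1-2\varepsilon$, and an independent score $U_v\sim\mathrm{Unif}[0,1]$. Agents with role $t\ne0$ are *$t$-probes*, and the others are *ordinary*. Given these labels, pairs are assigned independently as follows.

1. Two probes receive $\mathsf T$ if both are $\mathsf T$-probes, and $\mathsf C$ otherwise.
2. Two ordinary agents receive $\mathsf T$ with probability $p$, and $\mathsf C$ otherwise.
3. A probe with score $u$ and an ordinary agent form a *calibration pair* with probability $\varepsilon$, and then receive $\mathsf L$ or $\mathsf H$ by a fair coin. Otherwise they receive $\mathsf H$ with probability $u$, and $\mathsf L$ with probability $1-u$.

Under rule 3, the overall probability of $\mathsf H$ is $\pi(u)=\varepsilon/2+(1-\varepsilon)u$.

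The design is row and column exchangeable and uses no information about the market. Among the probes it follows the SMRD rule. Rule 3 makes a probe's exposure approximately an affine function of its score, and the calibration pairs measure that function separately for each probe. Under Proposition 2.5(b), only about a fraction $\varepsilon^2$ of the pairs ever receive the treatment.

## 4 Estimation and Inference for Emulation Designs

We define the estimator, bound its error, and construct confidence intervals. Proofs are in the appendix.

### 4.1 The estimator

Fix $t\in\{\mathsf C,\mathsf T\}$. For each $t$-probe $v$, define the *calibration line*
$$\hat\ell_v(u)=\operatorname{avg}_k\eta_{kv}(u)F_{kv},\qquad
\eta_{kv}(u)=\begin{cases}1&k\text{ is a probe},\\ 2\pi(u)/\varepsilon&\text{calibration pair with arm }\mathsf H,\\ 2\{1-\pi(u)\}/\varepsilon&\text{calibration pair with arm }\mathsf L,\\0&\text{otherwise.}\end{cases}$$
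Up to the factor $c_v$, it estimates the exposure that $v$ would have had with score $u$.

Let $K$ be a Lipschitz function supported on $[-1,1]$, with $\int K=1$ and $\int u^rK(u)\,du=0$ for $1\le r<s$. For a bandwidth $h$, set
$$\omega_k(u)=\frac{\mathbf 1\{R_k=t\}}{\varepsilon h}\,K\!\left(\frac{U_k-u}{h}\right).$$

Start from $u_v^{(0)}=1/2$. For each $t$-probe $v$, solve the linear equation
$$\hat\ell_v(u)=\operatorname{avg}_kF_{kv}\,\omega_k\big(u_k^{(m)}\big),\tag{4.1}$$
and let $u_v^{(m+1)}$ be the solution clipped to $[h,1-h]$, or $1/2$ if $\hat\ell_v$ is constant. After $M=\lceil\log^2n\rceil$ rounds, put
$$\hat\mu^t=\operatorname{avg}_{ij}Y_{ij}\,\omega_i\big(u_i^{(M)}\big)\,\omega_j\big(u_j^{(M)}\big),\qquad \hat\tau=\hat\mu^{\mathsf T}-\hat\mu^{\mathsf C}.$$

The right side of (4.1) estimates what $v$ would receive if all its pairs had arm $t$ and every counterparty $k$ had the exposure that goes with score $u_k^{(m)}$. The left side converts this into a score for $v$. The unknown factor $c_v$ cancels.

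### 4.2 Linear representation and rate

Throughout this section, Assumptions 2.1, 2.2 and 2.4 hold with $s\ge3$, and $n\le d^B$. We fix $\varepsilon\le\varepsilon_0$, where $\varepsilon_0>0$ depends only on $(B,\rho,\kappa)$. We take $h=d^{-\gamma}$ with $1/(2s+1)\le\gamma<1/6$. Constants $C$ depend only on these fixed parameters and on $K$.

**Theorem 4.1.** There are nonrandom scores $u_v^t$ and nonrandom numbers $|\Gamma_v^t|\le C$ with the following property. Write $\omega_v^t=\omega_v(u_v^t)$. For $d\ge C$, with probability at least $1-n^{-10}$,
$$\Big|\hat\mu^t-\mu^t-\sum_{v\in V}\frac{\Gamma_v^t}{n_v}(\omega_v^t-1)\Big|\le C\Big(\sqrt{\frac{\log n}{d}}+h^s\Big).$$

The number $\Gamma_v^t$, given in (B.7), is the marginal value of agent $v$ to the market. It is the agent's own average outcome plus the equilibrium effect of its flows on everyone else. The estimator therefore behaves like a weighted average of independent terms, although all outcomes are dependent.

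**Theorem 4.2.** If $\gamma=1/(2s+1)$ and $d\ge C$, then
$$\mathbb E(\hat\tau-\tau)^2\le C\,d^{-2s/(2s+1)}.$$

This is the rate of nonparametric regression in *one* dimension, although the counterfactual equilibrium has $n$ unknown coordinates.

### 4.3 Central limit theorem and confidence intervals

The linear term for $\hat\tau$ has a variance of Neyman's form,
$$\sigma^2-\sum_v\frac{(\Gamma_v^{\mathsf T}-\Gamma_v^{\mathsf C})^2}{n_v^2},\qquad\text{where}\quad \sigma^2=\frac{\int K^2}{\varepsilon h}\sum_v\frac{(\Gamma_v^{\mathsf T})^2+(\Gamma_v^{\mathsf C})^2}{n_v^2}.\tag{4.2}$$
The subtracted term is of lower order, so inference need not be conservative.

To avoid estimating $\Gamma$, we use random groups (cf. Ibragimov and Müller, 2010). Fix $G\ge2$ and place each agent independently and uniformly in one of $G$ groups. Let $\hat\tau_g$ be the estimator computed with each $\omega_k$ multiplied by $G\,\mathbf 1\{k\text{ is in group }g\}$. Let $\hat S^2$ be the sample variance of $\hat\tau_1,\dots,\hat\tau_G$, divided by $G$.

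**Theorem 4.3.** Let $\gamma>1/(2s+1)$. Along any sequence of markets with $d\to\infty$ and $\liminf dh\sigma^2>0$,
$$\frac{\hat\tau-\tau}{\sigma}\Rightarrow N(0,1),\qquad \frac{\hat\tau-\tau}{\hat S}\Rightarrow t_{G-1}.$$

Student intervals centered at $\hat\tau$ therefore have asymptotically exact coverage for the launch effect.

## 5 Lower Bounds

Take arms $\{\mathsf C,\mathsf T\}$ and $p=1/2$. Let $\mathcal M$ be the class of markets satisfying Assumptions 2.1, 2.2 and 2.4 with fixed $B\ge3$, $\rho\ge1/2$ and $\kappa\le1/8$. A *design* is now any distribution over assignment matrices, exchangeable or not.

**Theorem 5.1.** There is $c=c(s)>0$ such that the following hold for $d\ge64$, for every design and every estimator $\tilde\tau$.

- (a) $\sup_{\mathcal M}\mathbb E(\tilde\tau-\tau)^2\ge c\,d^{-2s/(2s+1)}$.
- (b) If the design is an SMRD, or randomizes one side with a fixed number of treated agents, then $\sup_{\mathcal M}\mathbb E(\tilde\tau-\tau)^2\ge c$.
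- (c) Weaken overlap to require only that $\mathcal I_v$ has length at least $\kappa$ and that $x_v^t$ is within $\delta\in(0,1/4]$ of $\mathcal I_v$. Then the worst-case mean squared error is at least $c\,\delta^{2s}$.
- (d) If the flows $F_{kv}$ are not observed, then $\sup_{\mathcal M}\mathbb E(\tilde\tau-\tau)^2\ge c$.

Theorems 4.2 and 5.1(a) determine the minimax rate over $\mathcal M$. The proof of (a) allows the estimator to know every $f_{kv}$, so ignorance of the equilibrium mechanism costs nothing in rate.

## 6 Extensions and future work

Real interaction networks are sparse, and transactions are discrete. The same procedure remains consistent in that setting.

Let $D_{ij}=D_{ji}\ge0$ be unknown volume shares summing to one over the pairs. Put $q_v=\sum_kD_{kv}>0$ and $A_{kv}=D_{kv}/q_v$. In this section $d$ is any number with $A_{kv}\le1/d$ for all $k,v$. Replace $\operatorname{avg}_k$ in the model by $\sum_kA_{kv}$, and let $\mu^t=\sum_{ij}D_{ij}y_{ij}(t,x_i^t,x_j^t)$. The records are
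$$F_{kv}=c_v(A_{kv}f_{kv}+N_{kv}),\qquad Y_{ij}=D_{ij}y_{ij}+N'_{ij}.$$
Given the design variables, assume that the noise is independent across pairs, centered and bounded by $B/d$, with $\mathbb E|N_{kv}|\le BA_{kv}$ and $\mathbb E|N'_{ij}|\le BD_{ij}$. This covers Bernoulli transactions in a gravity market where every agent expects at least of order $d$ of them. The estimator uses sums in place of averages and does not need to know $D$.

**Theorem 6.1.** In this model, let Assumption 2.2 hold with $s=1$. Suppose that each $\mathcal I_v$ has length at least $\kappa$ and that each $x_v^t$ is within $\delta\ge0$ of $\mathcal I_v$. For $\varepsilon\le\varepsilon_0$, $h\le1/4$ and any number of rounds $M\le n$, with probability at least $1-n^{-10}$,
$$|\hat\tau-\tau|\le C_0(\delta+\varepsilon+h+\rho^M)+(C/h^2)^{M+2}\sqrt{(\log n)/d},$$
provided the last term is at most one. Here $C_0$ depends only on $(B,\rho,K)$.

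The launch effect is thus consistently estimable on any unknown network with $d/\log n\to\infty$ and $\delta\to0$, by letting $\varepsilon,h\to0$ and $M\to\infty$ slowly. This includes local interference with smooth responses, where $\delta=0$.

Several questions remain. The optimal rate and the confidence intervals are proved only for dense markets with exact records. Exposures are scalar, and a flow may depend on the recipient's state only through the recording factor $c_v$. Finally, the constants are not optimized and we report no simulations. Only about $\varepsilon hd$ probes on the smaller side carry weight, so the method is meant for large markets.

---

# Appendix

Write $\|\cdot\|$ for the maximum norm, and put
$$\Lambda=\log n,\qquad e_0=\sqrt{\Lambda/d},\qquad e_1=\sqrt{\Lambda/(dh)},\qquad e=e_0+h^s.$$
A bound holds *with high probability* if its failure probability can be made smaller than any fixed power of $1/n$ by enlarging its constant. We intersect polynomially many such events without comment.

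We have $B^{-1}\|x-x'\|\le\operatorname{dist}(x,x')\le B\|x-x'\|$. Hence a $\rho$-contraction $\Psi$ with fixed point $x^\Psi$ satisfies
$$\|x-x^\Psi\|\le B^2(1-\rho)^{-1}\|x-\Psi(x)\|.\tag{A.1}$$

## A Proofs for Emulation Designs

### A.1 Proof of Proposition 2.5

(a) Monotonicity gives
$$x_v^{\mathsf T}=\Phi_v^{\mathsf T}(x^{\mathsf T})\le\Phi_v^{\mathsf T}(x^{\rm bg})-c^2,\qquad x_v^{\mathsf C}=\Phi_v^{\mathsf C}(x^{\mathsf C})\ge\Phi_v^{\mathsf C}(x^{\rm bg})+c^2.$$
Since $x_v^{\mathsf C}<x_v^{\mathsf T}$, overlap holds with $\kappa=c^2$.

For the last claim, let $(\Phi,\Phi')$ be $(\Phi^{\mathsf C},\Phi^{\rm bg})$ or $(\Phi^{\rm bg},\Phi^{\mathsf T})$. Then $\Phi'=b\Phi$ for a constant $b>1$. Let $x$ be the fixed point of $\Phi$. If $z\in\mathcal X^V$ and $x\le z\le bx$, then $b^{-\rho}x\le\Phi(z)\le x$, so $b^{1-\rho}x\le\Phi'(z)\le bx$. Thus $\Phi'$ preserves this set of $z$, and its fixed point is at least $b^{1-\rho}x$.

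(b) The endpoints of $\mathcal I_v$ are $\vartheta_1^{\pm1}x_v^{\mathsf C}$. In the logarithmic metric, $\operatorname{dist}(x^{\mathsf T},x^{\mathsf C})\le\rho\operatorname{dist}(x^{\mathsf T},x^{\mathsf C})+\log\vartheta$. Hence this distance is at most $(1-\rho)^{-1}\log\vartheta<\log\vartheta_1$. ∎

### A.2 The equilibrium of the experiment

Let $Z_v=(R_v,U_v)$. Draw a calibration coin $\xi_{kv}\in\{\mathsf L,\mathsf H,\emptyset\}$ for *every* pair, with probabilities $\varepsilon/2,\varepsilon/2,1-\varepsilon$, independently of the labels. The coin is used only under rule 3.

**Lemma A.1.** There are nonrandom $b_v\in\mathcal X$ and affine maps $\ell_v^t:[0,1]\to\mathcal X$ with the following properties. Put $\bar X_v=b_v$ if $R_v=0$, and $\bar X_v=\ell_v^t(U_v)$ if $R_v=t$. Then:

1. $\mathbb E[\Phi_v^{\mathbf W}(\bar X)\mid Z_v]=\bar X_v$.
2. $\|X-\bar X\|\le Ce_0$ with high probability.
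3. $|\ell_v^t(u)-(1-u)\Phi_v^{\mathsf L}(x^{\rm bg})-u\Phi_v^{\mathsf H}(x^{\rm bg})|\le C_0\varepsilon$, where $C_0=C_0(B,\rho)$.

*Proof.* Parametrize $(b,\ell^{\mathsf C},\ell^{\mathsf T})$ by $\mathcal X^{5n}$, using the endpoints of the lines. The conditional expectation in (1) lies in $\mathcal X$. It is constant in $U_v$ when $R_v=0$, and affine in $U_v$ otherwise. It therefore defines a continuous self-map of $\mathcal X^{5n}$, and Brouwer's theorem gives (1).

Given $Z_v$, the terms $f_{kv}(W_{kv},\bar X_k)$ are bounded and independent over $k$. Hoeffding's inequality gives $\|\bar X-\Phi^{\mathbf W}(\bar X)\|\le Ce_0$, and (2) follows from (A.1).

A counterparty is ordinary with probability $1-2\varepsilon$, so $\|b-\Phi^{\rm bg}(b)\|\le4B\varepsilon$. By (A.1), $\|b-x^{\rm bg}\|\le C_0\varepsilon$. A probe's pair is a non-calibration pair with an ordinary agent with probability at least $1-3\varepsilon$. Hence $\ell_v^t(u)$ is within $6B\varepsilon$ of $(1-u)\Phi_v^{\mathsf L}(b)+u\Phi_v^{\mathsf H}(b)$. This gives (3). ∎

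Choose $\varepsilon_0$ so that $C_0\varepsilon_0\le\kappa/4$. Fix $t$, and write $\ell_v^t(u)=\ell_v(u)=\alpha_v+\beta_vu$ and $x^*=x^t$. Then $\kappa/2\le|\beta_v|\le2B$. Under overlap,
$$x_v^*=\ell_v(u_v^*)\quad\text{for some }u_v^*\in[\kappa/(4B),\,1-\kappa/(4B)].$$
These are the scores $u_v^t$ of Theorem 4.1. We write $\omega_v^*=\omega_v(u_v^*)$, and suppress the arm in $f_{kv}$ and $y_{ij}$ when it is $t$.

### A.3 Rewriting the estimator

Since $c_v$ cancels, set $c_v=1$. For every agent, probe or not, define $\hat\ell_v(u)=\hat\alpha_v+\hat\beta_vu$ by the formula that applies to a $t$-probe. It is the average over $k$ of
$$\mathbf 1\{R_k\ne0\}f_{kv}(t\wedge R_k,X_k)+\frac2\varepsilon\mathbf 1\{R_k=0\}\Big[\pi(u)\mathbf 1\{\xi_{kv}=\mathsf H\}f_{kv}(\mathsf H,X_k)+(1-\pi(u))\mathbf 1\{\xi_{kv}=\mathsf L\}f_{kv}(\mathsf L,X_k)\Big],$$
where $t\wedge R_k$ is the arm given by rule 1.

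Let $\alpha_v^\circ,\beta_v^\circ$ be the coefficients obtained when $X$ is replaced by $\bar X$. They are averages of bounded independent terms, with means $\alpha_v,\beta_v$ by Lemma A.1(1). With high probability, therefore,
$$\|\hat\alpha-\alpha\|+\|\hat\beta-\beta\|+\|\alpha^\circ-\alpha\|+\|\beta^\circ-\beta\|\le Ce_0.\tag{A.2}$$

For $(x,a,b)\in\mathbb R^3$, let $Q_v(x,a,b)$ be $(x-a)/\tilde b$ clipped to $[h,1-h]$. Here $\tilde b$ is the projection of $b$ onto the half-line $\{b':b'\operatorname{sign}\beta_v\ge\kappa/4\}$. The map $Q_v$ is $C$-Lipschitz, because the ratio lies in $[0,1]$ wherever the clipping is inactive.

Extend the iteration to all agents by
$$\hat x_v(u)=\operatorname{avg}_kf_{kv}(X_k)\omega_k(u_k),\qquad \theta_v^{(m)}=\big(\hat x_v(u^{(m)}),\hat\alpha_v,\hat\beta_v\big),\qquad u_v^{(m+1)}=Q_v(\theta_v^{(m)}).$$
On the event (A.2), this agrees with (4.1) for $t$-probes. All other agents have weight zero.

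Put $x_v^{(m)}=\ell_v(u_v^{(m)})\in\mathcal X$, and let $\Pi$ project each coordinate onto $\ell_v([h,1-h])$. Since $\ell_v(Q_v(x,\alpha_v,\beta_v))=\Pi_v(x)$, we obtain
$$x^{(m+1)}=\Pi\big(\hat x(u^{(m)})\big)+O(e_0).\tag{A.3}$$
The projection $\Pi$ is nonexpansive in both metrics.

The weight $\omega_k(u)$ is bounded by $C/h$, is $C/h^2$-Lipschitz in $u$, and vanishes unless $|U_k-u|\le h$. For $u\in[h,1-h]$ it satisfies $\mathbb E|\omega_k(u)|\le C$. By Taylor's theorem, if $\varphi$ has $s$ bounded derivatives, then
$$\mathbb E\,\varphi(\bar X_k)\omega_k(u)=\varphi(\ell_k(u))+O(h^s).\tag{A.4}$$
The weights of the group estimators have the same properties once the group is included in $Z_k$. Appendix B therefore applies to them too.

## B Proof of Theorem 4.1

The difficulty is that the scores $u^{(m)}$ depend on the same data as the weights, which have Lipschitz constant of order $h^{-2}$. The proof has four steps.

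1. The iterates are Lipschitz images of a convex hull of polynomially many directions. A uniform bound over this hull brings them within $o(h)$ of $u^*$.
2. A localized form of that bound linearizes the weighted averages.
3. We solve the linearized equilibrium equation.
4. We expand the outcome estimator.

We take $d$ large throughout. Since $\gamma<1/6$ and $n\le d^B$, we have $e_0/h^3\to0$.

### B.1 A uniform bound

We use two published inequalities.

- *Vector contraction* (Maurer, 2016). Suppose that $|\psi_k(\theta)-\psi_k(\theta')|\le\|\phi_k(\theta)-\phi_k(\theta')\|_2$ on a countable index set, where $\phi_k$ is vector-valued. Then, for independent random signs,
$$\mathbb E\sup_\theta\sum_k\epsilon_k\psi_k(\theta)\le\sqrt2\,\mathbb E\sup_\theta\sum_{k,j}\epsilon_{kj}\phi_{kj}(\theta).$$
- *Talagrand's inequality* (Klein and Rio, 2005). Let $\Xi$ be the supremum of the absolute values of countably many sums $\sum_k\psi_k(Z_k)$, with independent $Z_k$. Suppose that the terms are centered and bounded by $b$, and that each sum has variance at most $\varsigma^2$. Then $\Xi\le2\mathbb E\Xi+C(\varsigma\sqrt x+bx)$ with probability at least $1-\exp(-x)$.

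**Lemma B.1.** Let $S$ be one side of the market. Let $\mathcal P\subset[-B,B]^S$ be a nonrandom set with a $1/n$-net of size at most $Cn^2$, and let $\mathcal H$ be the closed convex hull of $\mathcal P\cup-\mathcal P$. For $k\in S$, let $\psi_k(z,\cdot):\mathbb R^3\to\mathbb R$ be $L$-Lipschitz, vanish at $0$, and vanish identically unless $z\in\mathcal E_k$. Suppose that $\mathbb P(Z_k\in\mathcal E_k)\le q$, where $qd\ge\Lambda$. Then with high probability, for all $r\in[1/n,n]$ and all $\theta\in(r\mathcal H)^3$,
$$\big|\operatorname{avg}_{k\in S}\{\psi_k(Z_k,\theta_k)-\mathbb E\psi_k(Z_k,\theta_k)\}\big|\le CLr\sqrt{q\Lambda/d},$$
where the expectation treats $\theta$ as fixed.

*Proof.* Fix $r$, and put $N=|S|$ and $\mathcal K=\{k:Z_k\in\mathcal E_k\}$. By continuity we may restrict $\theta$ to a countable dense set containing $0$.

Symmetrize, and apply vector contraction conditionally on $Z$. A linear functional has the same supremum over $\mathcal H$ as over $\mathcal P\cup-\mathcal P$. The expected supremum of the absolute value of the centered sum is therefore at most
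$$CLr\,\mathbb E\sup_{P\in\mathcal P}\Big|\sum_{k\in\mathcal K}\epsilon_kP_k\Big|\le CLr\big(\mathbb E\sqrt{|\mathcal K|\Lambda}+1\big)\le CLr\sqrt{Nq\Lambda}.$$
The first inequality here is the sub-Gaussian maximal inequality on the net.

The summands are bounded by $CLr$, and their total variance is at most $CL^2r^2Nq$. Talagrand's inequality adds $CLr(\sqrt{Nq\Lambda}+\Lambda)$. Divide by $N\ge d$ and take a union bound over dyadic $r$. ∎

We apply the lemma to the set $\mathcal P$ of vectors
$$\big(\partial_x^jf_{lk}(w,x)\big)_{k\in S},\qquad\big(\mathbf 1\{\xi_{lk}=w\}\,\partial_x^jf_{lk}(w,x)\big)_{k\in S}.$$
Here $l$ ranges over the opposite side, $w\in\{\mathsf C,\mathsf T,\mathsf L,\mathsf H\}$, $j\in\{0,1\}$ and $x\in\mathcal X$. Discretizing $x$ gives the required net. This set depends only on the coins $\xi$, on which we condition, and not on the labels.

Whatever the value of $X$, the restrictions to $S$ satisfy
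$$\hat\alpha,\hat\beta\in C\mathcal H,\qquad\hat x(u)\in\big(\operatorname{avg}_l|\omega_l(u_l)|\big)\,\mathcal H.\tag{B.1}$$

### B.2 Step 1: the iteration reaches the right neighborhood

By (B.1), $\theta^{(m)}\in((C/h)\mathcal H)^3$ for every $m$. Apply Lemma B.1 to $\psi_k=|\omega_k(Q_k(\theta))|-|\omega_k(Q_k(0))|$, with $L=C/h^2$ and $q=1$. Handle the term at $\theta=0$ by Hoeffding's inequality. For all $m\ge1$ and on both sides, this gives
$$\operatorname{avg}_k|\omega_k(u_k^{(m)})|\le C+Ce_0/h^3\le C.$$
Hence in fact $\theta^{(m)}\in(C\mathcal H)^3$ for $m\ge1$.

A *test family* is a nonrandom family $\varphi=(\varphi_k)_{k\in S}$ of functions whose derivatives of orders $0,\dots,s$ are bounded by $B$. We will use polynomially many test families. Define
$$\mathbb G_\varphi(u)=\operatorname{avg}_k\big\{\varphi_k(\bar X_k)\omega_k(u_k)-\mathbb E\,\varphi_k(\bar X_k)\omega_k(u_k)\big\},$$
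with $u$ fixed inside the expectation. Lemma A.1(2) and (A.4) give, for $m\ge1$,
$$\operatorname{avg}_k\varphi_k(X_k)\omega_k(u_k^{(m)})=\operatorname{avg}_k\varphi_k(x_k^{(m)})+\mathbb G_\varphi(u^{(m)})+O(e).\tag{B.2}$$

Let $\mathbb G_v$ correspond to the family $\varphi_k=f_{kv}$. Put $E_m=\operatorname{dist}(x^{(m)},x^*)$, which is comparable to $\|u^{(m)}-u^*\|$. Since $\Pi x^*=x^*$, equations (A.3) and (B.2) and stability give
$$E_{m+1}\le\rho E_m+Ce+C\max_v|\mathbb G_v(u^{(m)})|.\tag{B.3}$$

Apply Lemma B.1 again, now to $\psi_k=\varphi_k(\bar X_k)\{\omega_k(Q_k(\theta))-\omega_k(Q_k(0))\}$ with $r=C$. It shows that $\mathbb G_\varphi(u^{(m)})=O(e_0/h^2)$ for $m\ge2$. Therefore, for $m\ge M/4$,
$$E_m\le C(e_0/h^2+h^s)=o(h).$$

### B.3 Step 2: localization

Define
$$\theta_k^\circ=\big(\operatorname{avg}_lf_{lk}(\bar X_l)\omega_l^*,\ \alpha_k^\circ,\ \beta_k^\circ\big).$$
For $k\in S$, this depends only on the coins and on the labels of the *other* side. By Bernstein's inequality, (A.2) and (A.4), it is within $C(e_1+h^s)$ of $(x_k^*,\alpha_k,\beta_k)$.

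Let $\tilde Q_k$ be $Q_k$ clipped further to $[u_k^*-h,u_k^*+h]$, and put $u_k^\circ=\tilde Q_k(\theta_k^\circ)$. Then $\|u^\circ-u^*\|\le C(e_1+h^s)$. By Step 1, $u^{(m+1)}=\tilde Q(\theta^{(m)})$ for $m\ge M/4$.

We claim that, for these $m$,
$$\theta^{(m)}-\theta^\circ\in(r_m\mathcal H)^3,\qquad r_m=C(e_0+E_m/h).$$
With high probability, at most a fraction $Ch$ of the agents on each side have $|U_l-u_l^*|\le2h$. Hence
$$\operatorname{avg}_l|\omega_l^*|\le C,\qquad\operatorname{avg}_l|\omega_l(u_l^{(m)})-\omega_l^*|\le CE_m/h.$$
So replacing $u^{(m)}$ by $u^*$ changes $\hat x$ by an element of $(CE_m/h)\mathcal H$. Next,
$$f_{lk}(w,X_l)-f_{lk}(w,\bar X_l)=\int_{\bar X_l}^{X_l}\partial_xf_{lk}(w,x)\,dx,$$
and $\mathcal P$ contains the derivative vectors. So replacing $X$ by $\bar X$ changes each of the three components by an element of $Ce_0\mathcal H$. This proves the claim.

Now condition on the coins and on the labels of the other side. Apply Lemma B.1 to
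$$\psi_k=\varphi_k(\bar X_k)\big\{\omega_k(\tilde Q_k(\theta_k^\circ+\theta))-\omega_k(u_k^\circ)\big\},$$
with $L=C/h^2$, $\mathcal E_k=\{|U_k-u_k^*|\le2h\}$ and $q=4h$. We obtain
$$\mathbb G_\varphi(u^{(m+1)})-\mathbb G_\varphi(u^\circ)=O(r_me_1/h).$$
Under the same conditioning, Bernstein's inequality gives $\mathbb G_\varphi(u^\circ)-\mathbb G_\varphi(u^*)=O(\|u^\circ-u^*\|e_1/h)$. Finally, $\{\varphi_k(\bar X_k)-\varphi_k(x_k^*)\}\omega_k^*$ is bounded by $C$, so its centered average is $O(e_0)$. Altogether,
$$\mathbb G_\varphi(u^{(m+1)})=\operatorname{avg}_k\varphi_k(x_k^*)(\omega_k^*-1)+O\Big(e_0+\frac{e_1}h\Big(e_1+h^s+\frac{E_m}h\Big)\Big).\tag{B.4}$$

The leading average is $O(e_1)$ by Bernstein's inequality. Substituting in (B.3) gives
$$E_{m+2}\le\rho E_{m+1}+C(e_1/h^2)E_m+C(e_1+h^s).$$
Since $e_1/h^2\to0$, this recursion contracts, and $E_m\le C(e_1+h^s)$ for $m\ge M/2$.

Because $e_1^2/h^2=e_0^2/h^3\le e_0$, the remainder in (B.4) is then $O(e)$, and so is $E_m^2$. Write $\Delta^{(m)}=x^{(m)}-x^*$. A Taylor expansion in (B.2) yields, for $m\ge M/2+1$,
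$$\operatorname{avg}_k\varphi_k(X_k)\omega_k(u_k^{(m)})=\operatorname{avg}_k\big\{\varphi_k(x_k^*)\omega_k^*+\varphi_k'(x_k^*)\Delta_k^{(m)}\big\}+O(e).\tag{B.5}$$

### B.4 Step 3: the linearized equilibrium

Let $P$ be the Jacobian of $\Phi^t$ at $x^*$, which is interior by overlap. The $m$-th iterate of $\Phi^t$ is $B^2\rho^m$-Lipschitz in the maximum norm, so $\|P^m\|\le B^2\rho^m$ in the induced norm. Put
$$\nu_v=\operatorname{avg}_kf_{kv}(x_k^*)(\omega_k^*-1).$$

By (B.5), $\hat x(u^{(m)})=x^*+\nu+P\Delta^{(m)}+O(e)$. This is within $o(1)$ of $x^*$, so the projection in (A.3) is inactive. Thus $\Delta^{(m+1)}=P\Delta^{(m)}+\nu+O(e)$ for $m\ge M/2+1$. Iterating,
$$\Delta:=\Delta^{(M)}=(\mathrm{Id}-P)^{-1}\nu+O(e).\tag{B.6}$$

### B.5 Step 4: the outcome

On each side, define three linear functionals of a family $\varphi$:
$$\hat{\mathcal S}\varphi=\operatorname{avg}_k\varphi_k(X_k)\omega_k(u_k^{(M)}),\qquad\mathcal S^*\varphi=\operatorname{avg}_k\varphi_k(x_k^*),$$
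$$\mathcal L\varphi=\operatorname{avg}_k\{\varphi_k(x_k^*)(\omega_k^*-1)+\varphi'_k(x_k^*)\Delta_k\}.$$
Each is bounded by $C\max_k\|\varphi_k\|_{C^1}$. With $\mathcal S'=\mathcal S^*+\mathcal L$, equation (B.5) says that $(\hat{\mathcal S}-\mathcal S')\varphi=O(e)$ for test families.

Use subscripts $1$ and $2$ for buyers and sellers. Then $\hat\mu^t=(\hat{\mathcal S}_1\otimes\hat{\mathcal S}_2)y$, and
$$\hat{\mathcal S}_1\otimes\hat{\mathcal S}_2-\mathcal S'_1\otimes\mathcal S'_2=(\hat{\mathcal S}_1-\mathcal S'_1)\otimes\hat{\mathcal S}_2+\mathcal S'_1\otimes(\hat{\mathcal S}_2-\mathcal S'_2).$$
For the first term, apply (B.5) to $(y_{ij}(\cdot,x))_i$, for every $j$ and every $x$ in a $1/n$-grid of $\mathcal X$. Smoothness extends the bound to all $x$. For the second term, apply (B.5) to $(y_{ij}(x_i^*,\cdot))_j$ and $(\partial_1y_{ij}(x_i^*,\cdot))_j$, for every $i$. Both terms, evaluated at $y$, are $O(e)$.

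Next consider $(\mathcal L_1\otimes\mathcal L_2)y$, which has four parts. One is
$$\operatorname{avg}_{ij}y_{ij}(x_i^*,x_j^*)(\omega_i^*-1)(\omega_j^*-1)=O(e_1^2),$$
by Bernstein's inequality over buyers and then, conditionally, over sellers. The two mixed parts are $O(e_1\|\Delta\|)$, by Bernstein's inequality over the side that carries $\omega^*-1$. The last part is $O(\|\Delta\|^2)$. All four are $O(e)$.

Let $\bar y_v$ be the average of $y_{ij}(x_i^*,x_j^*)$ over the pairs containing $v$. Let $\bar y_v'$ be the corresponding average derivative in the exposure of $v$. We have shown that
$$\hat\mu^t-\mu^t=\sum_vn_v^{-1}\{\bar y_v(\omega_v^*-1)+\bar y_v'\Delta_v\}+O(e).$$
Define
$$\lambda=(\mathrm{Id}-P^\top)^{-1}(\bar y'_v/n_v)_{v\in V},\qquad\Gamma_k^t=\bar y_k+\sum_v\lambda_vf_{kv}(x_k^*),\tag{B.7}$$
where the sum runs over the side opposite to $k$. Then $\|\lambda\|_1\le2B^3/(1-\rho)$, so $|\Gamma_k^t|\le C$. Substituting (B.6) proves the theorem. ∎

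## C Remaining Proofs

### C.1 Theorems 4.2 and 4.3

We have $\mathbb E\omega_v^t=1$, $\mathbb E(\omega_v^t)^2=\int K^2/(\varepsilon h)$ and $\omega_v^{\mathsf T}\omega_v^{\mathsf C}=0$. Independence across agents gives (4.2), which is at most $C/(dh)$.

Off the event of Theorem 4.1, $|\hat\tau-\tau|\le C/h^2$. Hence
$$\mathbb E(\hat\tau-\tau)^2\le C\{(dh)^{-1}+h^{2s}+\Lambda/d\}.$$
This proves Theorem 4.2.

Under the conditions of Theorem 4.3, $e=o(\sigma)$ and $1/d=o(\sigma^2)$. Let $T_g$ be the linear term for $\hat\tau_g-\tau$. The vector $(T_1,\dots,T_G)$ is a sum of independent centered vectors of size $O(1/(dh))=o(\sigma)$. Its covariance matrix is $G\sigma^2\mathrm{Id}+O(1/d)$, because the weights of different groups have product zero. Lindeberg's theorem gives
$$(T_1,\dots,T_G)/(\sqrt G\,\sigma)\Rightarrow N(0,\mathrm{Id}).$$
The linear term for $\hat\tau-\tau$ is exactly $G^{-1}\sum_gT_g$. Both limits follow by continuous mapping. ∎

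### C.2 Theorem 5.1

Assume without loss of generality that $I=d$. Take $\mathcal X=[-2,2]$, $c_v=1$ and
$$f_{kv}(w,x)=\mathbf 1\{w=\mathsf T\}-\frac r{1-r}\,x,\qquad r\in[-1/2,1/3].$$
Stability holds with $\rho=1/2$. Let $\bar W_v$ and $\bar W$ be the treated fractions of agent $v$ and of the whole market. Direct substitution gives
$$X_v=\bar W_v-r\bar W,\qquad x_v^{\mathsf C}=0,\qquad x_v^{\mathsf T}=1-r,\qquad\mathcal I_v=[-r/2,\,1-r/2].$$
Overlap holds with $\kappa=1/8$ for $r\in[1/4,1/3]$.

If $\mathbb P(\bar W\le1/2)\ge1/2$, let $t=\mathsf T$ and $\mathcal A=\{\bar W\le1/2\}$. Otherwise let $t=\mathsf C$ and $\mathcal A=\{\bar W\ge1/2\}$. For $h\le1/2$, let $N$ be the number of buyers with $|X_i-x_i^t|<h$.

**A two-point bound.** We claim that if $h^{2s}\,\mathbb E[N\mid\mathcal A]\le48$ for a given $r$, then the worst-case risk over markets with that $r$ is at least $ch^{2s}$.

Fix a smooth $\varphi_0$ supported on $[-1,1]$, with $0\le\varphi_0\le\varphi_0(0)=1$. Put $b=c_1h^s$ and $\varphi(x)=b\,\varphi_0((x-x_i^t)/h)$, noting that $x_i^t$ does not depend on $i$. For $\iota\in\{0,1\}$, consider the prior
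$$y_{ij}=\sin\{\zeta_i+\iota\varphi(x_i)\},\qquad\zeta_i\text{ independent }N(0,1).$$
For a small $c_1=c_1(s)\le1/14$, all these markets satisfy Assumption 2.2.

Reveal $\zeta_i+\iota\varphi(X_i)$ to the estimator. The flows do not depend on $\iota$ or $\zeta$. Conditionally on $\mathcal A$, the Kullback–Leibler divergence between the two laws is at most $b^2\,\mathbb E[N\mid\mathcal A]/2\le24c_1^2$. By Pinsker's inequality, their total variation distance is at most $1/4$.

When $\iota=0$ we have $\tau=0$. When $\iota=1$, the bump vanishes at the other target, so
$$\pm\tau=\operatorname{avg}_i\{\sin(\zeta_i+b)-\sin\zeta_i\}.$$
This has mean $\exp(-1/2)\sin b\ge b/2$ and variance at most $b^2/d$. Hence $|\tau|\ge b/4$ with probability at least $3/4$.

Consider the test $|\tilde\tau|\ge b/8$. It shows that the two conditional probabilities of $|\tilde\tau-\tau|\ge b/8$ sum to at least $1/2$. Since $\mathbb P(\mathcal A)\ge1/2$, the claim follows.

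**(a)** On $\mathcal A$, the difference $X_i-x_i^t$ is affine in $r$, with slope at least $1/2$ in absolute value. The set of $r$ for which it is smaller than $h$ in absolute value therefore has length at most $4h$. Averaging over $r\in[1/4,1/3]$ gives an $r$ with $\mathbb E[N\mid\mathcal A]\le48dh$. Take $h=d^{-1/(2s+1)}/2$.

**(b)** In these designs $\bar W$ is fixed, and $\bar W_i$ takes at most two fixed values. With $h=1/100$, the values of $r$ for which $N$ can be positive have total length at most $8h<1/12$. So $N=0$ for some $r\in[1/4,1/3]$.

**(c)** Take $r=-2\delta$. Both targets are then at distance $\delta$ from $\mathcal I_v$. On $\mathcal A$ we have $|X_i-x_i^t|\ge\delta$ for every $i$. So $N=0$ with $h=\delta$.

**(d)** Take $y_{ij}=\zeta+x_i$, with a common intercept $\zeta\sim\mathrm{Unif}[0,1]$, and $r\in\{1/4,1/3\}$. Given the assignment, the outcomes reveal only $\zeta-r\bar W$. The two laws are thus within $1/12$ in total variation, while the two values of $\tau=1-r$ differ by $1/12$. The testing argument above gives a constant lower bound. ∎

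### C.3 Theorem 6.1

We have $\sum_kA_{kv}^2\le1/d$ and $q_k=\sum_vq_vA_{kv}\le1/d$. Lemma A.1 therefore holds with weighted averages.

Given the design variables, Bernstein's inequality shows that any linear combination of $(N_{kv})_k$ or of $(N'_{ij})_{ij}$, with design-measurable coefficients bounded by $b$, is $O(be_0)$ with high probability. It also gives $\sum_k|N_{kv}|\le C$ and $\sum_{ij}|N'_{ij}|\le C$. In particular, (A.2) still holds for the $t$-probes.

Define a nonrandom sequence by $\bar u_v^{(0)}=1/2$ and
$$\bar u_v^{(m+1)}=Q_v\Big(\sum_kA_{kv}\,\mathbb E\,f_{kv}(\bar X_k)\omega_k(\bar u_k^{(m)}),\ \alpha_v,\ \beta_v\Big).$$
Put $\bar x^{(m)}=\ell(\bar u^{(m)})$. By (A.4), $\|\bar x^{(m+1)}-\Pi(\Phi^t(\bar x^{(m)}))\|\le C_0h$. By Lemma A.1(3), $\|\Pi x^t-x^t\|\le C_0(\delta+\varepsilon+h)$. Stability then gives
$$\|\bar x^{(M)}-x^t\|\le C_0(\delta+\varepsilon+h+\rho^M).$$

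Let $E_m$ now be the maximum of $|u_v^{(m)}-\bar u_v^{(m)}|$ over $t$-probes, so that $E_0=0$. On the right side of (4.1), make three replacements in turn.

1. Replace $u^{(m)}$ by $\bar u^{(m)}$, at cost $CE_m/h^2$.
2. Remove the noise and replace $X$ by $\bar X$, at cost $Ce_0/h$.
3. Replace the resulting independent sum by its mean, at cost $Ce_0/h$.

Thus $E_{m+1}\le C(E_m+e_0)/h^2$, and so $E_M\le(C/h^2)^Me_0$.

The same replacements in $\hat\mu^t$ cost $CE_M/h^3+Ce_0/h^2$. For the third we use the bounded differences inequality: changing $Z_v$ alters the sum by at most $Cq_v/h^2$, and $\sum_vq_v^2\le2/d$. The remaining mean is within $C_0h$ of $\sum_{ij}D_{ij}y_{ij}(\bar x_i^{(M)},\bar x_j^{(M)})$. Combining the bounds for the two values of $t$ proves the theorem. ∎
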